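\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=23mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\sh}{\mathsf s}
\newcommand{\ch}{\mathsf c}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vev}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Complex Regge trajectory of stringy baryons\\ in holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the D4/D8 model of QCD, an excited baryon can be described by a massive open string ending on the baryon vertex. The known mass formula treats this string as free, although its interaction with the other $\cO(N_c)$ strings is suppressed by neither $1/N_c$ nor $1/\lambda$. We compute this interaction for every spin on the nucleon Regge trajectory, to first order in $\ep=\rho^2/(4\pi^2\alpha')$, where $\rho$ is the instanton size. The masses become complex and are given by explicit one-dimensional integrals with no new parameter. The eigenstates are equal mixtures of the two orientations of the string. Their widths are of order $N_c^0$, are obtained in closed form, and approach $\rho^2/(2\pi\alpha')^{3/2}$ at large spin $J$. The real mass shift falls as $J^{-3/2}$, so the asymptotic slope and intercept of the trajectory are unchanged at this order.
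\end{abstract}

\section{Introduction}

Gauge/string duality \cite{Mal} turns the old string picture of hadrons into a calculational scheme. In the D4/D8 model \cite{SS}, which is tractable at large $N_c$ and large 't~Hooft coupling $\lambda$, mesons are open strings on the flavor D8-branes. Their massive excitations form Regge trajectories \cite{ISS}.

A baryon is a wrapped D4-brane, the baryon vertex, on which $N_c$ strings end \cite{Wbv}. Its lowest states can be studied by quantizing an instanton on the D8-branes \cite{HSSY}, or with a matrix model for the massless open strings \cite{HIY}. Hayashi, Ogino, Sakai and Sugimoto \cite{HOSS} added the massive open strings. By exciting one string between the vertex and the D8-branes, they obtained the nucleon Regge trajectory
\begin{equation}
M=M_0'+\sqrt{\frac{n}{2\alpha'}}\ ,\qquad n=J-\frac12=1,2,\dots\ ,
\label{old}
\end{equation}
where $M_0'$ does not depend on $J$.

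This formula omits a term of the same order as the square root. The unexcited strings form a condensate $w$, whose magnitude is the instanton size $\rho$, and $\rho^2/\alpha'$ stays finite as $N_c,\lambda\to\infty$. Couplings of the massive fields $\Psi$ such as $w^\dagger w\Psi^\dagger\Psi$ and $w^\dagger w^\dagger\Psi\Psi$ therefore survive both limits. The authors of \cite{HOSS} pointed this out and left the evaluation of these couplings open.

In this paper we compute their effect at order $\rho^2$, for all $n$. The result is the mass formula (\ref{main}), of which (\ref{old}) is the zeroth-order term. It gives the splitting of the levels, the mixing of string orientations and the decay widths. The expansion parameter is
\begin{equation}
\ep=\frac{\rho^2}{4\pi^2\alpha'}\ .
\label{eps}
\end{equation}
The standard values of $\rho$ give $\ep\simeq0.35$--$0.39$. Higher orders, which we do not compute, can thus be numerically important.

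Several ingredients are taken from earlier work. The correlator of four twist fields and the associated Green function go back to \cite{Zam,DFMS}, and we use the boundary version in \cite{MS1}. Amplitudes of massless Neumann--Dirichlet strings have been studied in \cite{Has,Billo,SWY}. The marginality of the deformation that gives the instanton a size was examined in \cite{MS2} and confirmed through third order in \cite{MM,Vos}; only the second order is needed here. General large $N_c$ arguments predict that excited baryons fall into towers labeled by a grand spin, with widths of order $N_c^0$ \cite{CL}, but they do not determine the masses or widths. Widths of stringy hadrons due to string breaking were analyzed in \cite{SW}. That process is suppressed by $1/N_c$ and differs from the one found below. To our knowledge, the shifts of the massive levels at finite instanton size have not been computed before.

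Section 2 formulates the problem on the worldsheet and classifies the states. Section 3 derives the mass formula. Section 4 evaluates the widths and the large-spin limit and compares them with data. Section 5 contains our conclusions. The large-spin estimates are proved in appendix A.

\section{Holographic baryons at finite instanton size}

\subsection{Review of the model}

We take $N_f=2$ and $M_{\rm KK}=1$, so that $\alpha'=27/(4\lambda)$. At large $\lambda$ the spacetime near the baryon vertex is flat. The directions $M=1,2,3,z$ are Neumann on the D8-branes and Dirichlet on the vertex. We label representations of their rotation group $SU(2)_L\times SU(2)_R$ by $(s_L,s_R)$.

In the other five spatial directions, labeled by $i$, the two kinds of brane impose the same boundary conditions. After the formal T-duality used in \cite{HOSS}, an $SO(5)$ rotates these directions. We set the momenta along them to zero. The $SO(5)$ singlets then pass the selection rules for QCD states given in \cite{HOSS}.

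The ground state of the 8-4 string is a matrix $w^I_\alpha$, with a flavor index $I$ and an $SU(2)_L$ index $\alpha$. We need two facts about it from \cite{HOSS}. First, in a baryon $w$ is $\rho$ times a unitary matrix, with
\begin{equation}
\rho^2=\frac12\sqrt{\frac1\gamma\Big(\frac{N_c^2}{M_0^2}+v\Big)}\ ,\qquad M_0=\frac{\lambda N_c}{27\pi}\ .
\end{equation}
Here $\gamma$ and $v$ are parameters of the potential for $w$. The choice $\gamma=1/6$, $v=0$ of \cite{HIY} gives $\ep=\sqrt6/2\pi\simeq0.39$. The soliton size of \cite{HSSY} gives $\ep\simeq0.35$.

Second, the three fluctuations $\beta_a$ of $w$ that violate the ADHM constraints have frequency $\omega_\beta$, where
\begin{equation}
\alpha'\omega_\beta^2=\frac{\rho^2}{2\pi^2\alpha'}+\cO(1/\lambda)\ .
\label{beta}
\end{equation}

We compute masses at order $\lambda^{1/2}N_c^0$, with $n$ fixed. The phase of $w$ rotates with a frequency of order $\lambda^0$, and the relative fluctuations of $\rho$ vanish at large $N_c$. At our order the condensate is therefore a static classical background in flat space. In the body-fixed frame it is $w^I_\alpha=\rho\,\delta^I_\alpha$.

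\subsection{The condensate as a boundary interaction}

The condensate deforms only the superconformal field theory of the $123z$ directions. Let $\Delta$ be the product of the four bosonic twist fields. Let $S_{\pm\pm}=e^{i(\pm H^1\pm H^2)/2}$, with independent signs, be the spin fields. Each of these operators has weight $1/4$.

We denote by $a_1^\dagger$ and $a_2^\dagger$ the unit-normalized combinations of $\alpha^M_{-1/2}$ with charge $+1$ under rotations of the 12 and $3z$ planes. The combinations with charge $-1$ are $\bar a_1^\dagger$ and $\bar a_2^\dagger$. The vertex operators of $w$ are $V^+=\Delta S_{++}$ and $V^-=\Delta S_{--}$. Their superpartners $W^\pm=G_{-1/2}V^\pm$ are
\begin{equation}
W^+=\frac{a_1^\dagger\Delta\,S_{-+}+a_2^\dagger\Delta\,S_{+-}}{\sqrt2}\ ,\qquad
W^-=\frac{\bar a_1^\dagger\Delta\,S_{+-}+\bar a_2^\dagger\Delta\,S_{-+}}{\sqrt2}\ .
\label{W}
\end{equation}
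Relative phases are suppressed, because the cross terms below vanish by charge conservation.

The background is described by the boundary action
\begin{equation}
\delta S=\sqrt\ep\int dt\sum_{I=\pm}\Big(W^I\otimes\ket{{\rm D4}}\langle{\rm D8},I|+{\rm h.c.}\Big)\ .
\label{def}
\end{equation}
The operators are normalized by $V^\dagger(t)V(0)\to1/t$ when the Neumann segment between them shrinks. For now $\ep$ is an unknown multiple of $\rho^2/\alpha'$. We show in section \ref{norm} that it equals (\ref{eps}).

A superconformal primary of weight $h$ in the deformed theory gives a string with $\alpha'm^2=h-1/2$. Our task is to find the shift of $h$.

\subsection{Symmetries and states}
\label{sym}

The background preserves $SU(2)_R$ and $\vec K_L=\vec s_L+\vec I$. Being a self-dual instanton in flat space, it also preserves eight supercharges.

Since the doublet is pseudoreal, the background is moreover invariant under worldsheet parity combined with the flavor rotation $i\tau^2$. We call this symmetry $\Omega$. It exchanges the 8-4 string with the oppositely oriented 4-8 string. In \cite{HOSS} these two differ in energy only at order $\lambda^0$, so both must be kept here.

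At level $n/2$ the largest value of $s_R$ is $n/2$. The NS states that attain it have the forms $\alpha_{-1/2}^n\ket a$, $\psi^i_{-1/2}\alpha_{-1/2}^{n-1}\ket{\dot a}$ and $\psi^M_{-1}\alpha_{-1/2}^{n-2}\ket{\dot a}$, where $\ket a$ and $\ket{\dot a}$ are the $(\frac12,0)$ and $(0,\frac12)$ ground states. Under $SU(2)_L\times SU(2)_R\times SO(5)$ they add up to
\begin{equation}
\big[(1,0;{\bf 1})\oplus(0,0;{\bf 5})\big]\otimes\Big(\frac{n-1}2,\frac n2\Big)\ .
\label{mult}
\end{equation}
This is the bosonic content of one massive supermultiplet. Coupling the last factor to isospin $1/2$ gives two supermultiplets, which we label by $\kappa$:
\begin{equation}
\kappa=+:\quad K_L^{0}=\frac n2\ ,\qquad\qquad \kappa=-:\quad K_L^{0}=\frac n2-1\quad(n\ge2)\ .
\end{equation}
The $SO(5)$ singlets have $K_L\in 1\otimes K_L^0$ and parity $(-1)^n$.

The orientation of $w$ remains to be quantized. This turns a state of grand spin $K\in K_L\otimes s_R$ into a tower of baryons with $|I-J|\le K\le I+J$, degenerate at large $N_c$ \cite{CL}. A baryon with $I=1/2$ and $J\ge n+1/2$ needs $K\ge n$, hence $s_L+s_R\ge n-1/2$. If $s_R<n/2$, this requires $s_L=(n+1)/2$. But that value is reached only by the traceless states $\alpha_{-1/2}^n\ket a$, which have $s_R=n/2$. So (\ref{mult}) contains every state of a single 8-4 string at this level that contributes to the trajectory (\ref{old}).

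We will use the two superconformal primaries
\begin{equation}
\Psi=\frac{(a_1^\dagger)^n}{\sqrt{n!}}\,\Delta S_{++}\ ,\qquad
\Phi=\frac{(a_1^\dagger)^{n-1}}{\sqrt{(n-1)!}}\,\Delta S_{+-}\ .
\end{equation}
The first is the Regge state of \cite{HOSS}. With flavor $I=+$, it is the top component of the $\kappa=+$ multiplet. The state $\psi^i_{-1/2}\Phi$ belongs to the $\bf 5$ in (\ref{mult}). It is not a QCD state, but supersymmetry makes it degenerate with the singlets of its multiplet. In the $123z$ theory, $\Psi$ and $\Phi$ are the only 8-4 operators with their weights and spins.

\section{Mass matrix of the excited string}

\subsection{Second-order perturbation theory}

Place the string on a strip of width $\pi$ and insert (\ref{def}) twice, at Euclidean time separation $t=2\eta$. There are three cases.
\begin{itemize}
\item[(A)] Both insertions lie on the D4 end. The intermediate state is an 8-8 string, and its new flavor index is summed over.
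\item[(B)] Both lie on the D8 end. The intermediate state is a 4-4 string. A string of flavor $I$ is acted on first by $W^I$.
\item[(C)] One lies on each end. The 8-4 string turns into a 4-8 string.
\end{itemize}
By $\Omega$ invariance, the shift of $\alpha'm^2$ on the two orientations is the matrix
\begin{equation}
\ep\begin{pmatrix}A+B&C\\ C&A+B\end{pmatrix}\ .
\label{matrix}
\end{equation}
Its eigenvalues are $\ep(A+B+\sigma C)$ with $\sigma=\pm1$.

For two insertions on the same end, the coefficient of $\ep$ is
\begin{equation}
-\lim_{\delta\to0}\left[\int_\delta^\infty 2\,d\eta\,\vev{W^\dagger W}(\eta)-\vev{V^\dagger V}(\delta)\right].
\label{cpt}
\end{equation}
The integral is ordinary second-order perturbation theory. The second term is the contact term required by worldsheet supersymmetry \cite{GS}. It arises when the cutoff is imposed on the invariant distance $t_1-t_2-\vartheta_1\vartheta_2$ between the superfields $V+\vartheta W$. Case C has no short-distance singularity and no contact term.

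The intermediate 8-8 strings form a continuum that extends below the mass of the state. For them we use the Feynman prescription, in which the propagation time ends at $t_0+i\infty$ \cite{Wie}. The same prescription is used for one-loop string mass shifts, for example in \cite{BFG}.

\subsection{Twist field correlators}

Map the strip to the upper half plane. The external states sit at $0$ and $\infty$, and the insertions at $x=e^{-2\eta}$ and $1$. The segment $(x,1)$ is Neumann in case A, and $(0,x)$ is Neumann in case B. Both Dirichlet segments lie on the same brane.

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals, as functions of the squared modulus. The known correlators \cite{Zam,DFMS}, in the form of eqs.\ (5.2) and (5.3) of \cite{MS1}, give
\begin{equation}
\vev{\Delta\Delta\Delta\Delta}=\frac{1}{\sqrt{x(1-x)}\,F^2}\ ,\qquad
F_{\rm A}=\frac2\pi\mathbf K(1-x)\ ,\quad F_{\rm B}=\frac2\pi\mathbf K(x)\ .
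\end{equation}
For each unit-normalized current $j\propto\partial X^M$, the Green function in their presence is
\begin{equation}
\vev{j(z)j(z')}=\frac1{2Y(z)Y(z')}\left[\frac{z(z-1)(z'-x)+z'(z'-1)(z-x)}{(z-z')^2}+x-\sqrt x\,g\right],
\label{green}
\end{equation}
where $Y^2=z(z-x)(z-1)$.

The constant $g$ is fixed by requiring $\int j\,dz=0$ across a Neumann segment. Sending $z'\to\infty$, we find that $\sqrt x\,g$ is the mean of $z$ over that segment with weight $dz/Y$. It equals $\mathbf E(1-x)/\mathbf K(1-x)$ in case A and $1-\mathbf E(x)/\mathbf K(x)$ in case B.

Introduce the abbreviations
\begin{equation}
f=x^{1/4}F\ ,\qquad \sh=2\sinh\eta\ ,\qquad \ch=\cosh\eta\ ,\qquad \xi_\pm=e^{\mp\eta}\ .
\end{equation}
In terms of Legendre functions of argument $\ch$,
\begin{equation}
{\rm A}:\quad f=P_{-1/2}\ ,\quad g=\frac{P_{1/2}}{P_{-1/2}}\ ;\qquad\quad
{\rm B}:\quad f=\frac{Q_{-1/2}}\pi\ ,\quad g=\frac{Q_{1/2}}{Q_{-1/2}}\ .
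\label{fg}
\end{equation}
In both cases the recursion relations read
\begin{equation}
\sh\,\partial_\eta\ln f=g-\ch\ ,\qquad \sh\,\partial_\eta g=-(g^2-2\ch g+1)\ .
\label{ode}
\end{equation}
It follows that
\begin{equation}
T_k\equiv\frac{g^k}{\sh f^2}\quad\text{satisfies}\quad
\partial_\eta T_k=-\frac{(k+2)g^{k+1}-2k\ch g^k+kg^{k-1}}{\sh^2f^2}\ .
\label{T}
\end{equation}

We also need the limiting behavior. In case A, $f,g=1+\cO(\eta^2)$ at small $\eta$. In case B, $\pi f\simeq\ln(8/\eta)$ and $g\to1$ at small $\eta$, while $\sh f^2\to1$ and $g\simeq e^{-\eta}/2$ at large $\eta$.

Near a twist field at $z_i$ the current behaves as $a^\dagger/\sqrt{2(z-z_i)}$. The Wick contractions of the oscillators are therefore limits of (\ref{green}). The bracket in (\ref{green}) takes the values
\[
-\sqrt x\,g\ \text{ at }(0,\infty),(x,1)\ ;\quad
x-\sqrt x\,g\ \text{ at }(0,1),(x,\infty)\ ;\quad
1-\sqrt x\,g\ \text{ at }(0,x),(1,\infty)\ .
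\]
Transforming back to the strip, with signs fixed by reflection positivity, we obtain the following rules.
\begin{enumerate}
\item The four twist fields give $\sh^{-1/2}f^{-2}$.
\item A contraction between the two external states gives $g$. A contraction between the two insertions gives $g/\sh$.
\item If the earlier insertion contains $a_1^\dagger$, the two insertions can instead be contracted with one quantum from each external state. This pair of contractions gives $(g-\xi_+)^2/\sh$. If it contains $\bar a_1^\dagger$, the pair gives $(g-\xi_-)^2/\sh$.
\item A spin field $e^{i\mu\cdot H}$ followed by its adjoint, in the state $e^{i\mu'\cdot H}$, gives $\sh^{-1/2}e^{-2\eta\,\mu\cdot\mu'}$.
\end{enumerate}

\subsection{Diagonal elements}

Applied to $\Psi$, these rules yield
\begin{equation}
\vev{V^{\pm\dagger}V^\pm}_\Psi=\xi_\pm T_n\ ,\qquad
\vev{W^{\pm\dagger}W^\pm}_\Psi=\frac{2g^{n+1}+ng^{n-1}(g-\xi_\pm)^2}{2\sh^2f^2}\ .
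\end{equation}
By (\ref{T}), the singular part is a total derivative:
\begin{equation}
2\vev{W^{\pm\dagger}W^\pm}_\Psi=-\partial_\eta T_n\pm\frac{n\,g^{n-1}(g-\xi_\pm)}{\sh f^2}\ .
\label{key}
\end{equation}
In (\ref{cpt}), the lower boundary term and the contact term combine into $(\xi_\pm-1)T_n(\delta)$. In case A this tends to $\mp1/2$ and cancels in the flavor sum. In case B it vanishes as $1/\ln^2\delta$. The upper boundary term $T_n(\infty)$ vanishes in case A, because $|f|\to\infty$ along the Feynman contour. In case B it vanishes for $n\ge1$.

Case A is the sum over both signs in (\ref{key}). It does not act on the flavor of the string, so it is the same for both multiplets:
\begin{equation}
A_n=-n\int_0^{\eta_0+i\infty}d\eta\,\frac{P_{1/2}(\cosh\eta)^{n-1}}{P_{-1/2}(\cosh\eta)^{n+1}}\ ,\qquad\eta_0>0\ .
\label{A}
\end{equation}
Case B for the top component is the upper sign. With the B functions of (\ref{fg}),
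\begin{equation}
B_n^+=\int_0^\infty d\eta\,b_n^+\ ,\qquad b_n^+=\frac{n\,g^{n-1}(e^{-\eta}-g)}{\sh f^2}\ .
\label{Bp}
\end{equation}

To reach the second multiplet we use $\Phi$. The rules give $\vev{V^{\pm\dagger}V^\pm}_\Phi=T_{n-1}$ and
\begin{align}
2\vev{W^{\pm\dagger}W^\pm}_\Phi&=\frac{2\ch g^n+(n-1)\,\xi_\pm^{-1}g^{n-2}(g-\xi_\pm)^2}{\sh^2f^2}\nonumber\\
&=-\partial_\eta(\ch\,T_{n-1})+\frac{n\,g^{n-1}}{2f^2}\mp\frac{(n-1)\,g^{n-2}(1-g^2)}{2\sh f^2}\ .
\label{key2}
\end{align}
The lower boundary term again cancels the contact term. In case B the upper one vanishes for $n\ge3$.

On the product of spin $s_L=(n-1)/2$ and isospin $1/2$, an operator commuting with $\vec K_L$ is a combination of $1$ and $4\vec s_L\cdot\vec I$. The expectation value of $4\vec s_L\cdot\vec I$ in $\Phi$ with flavor $\pm$ is $\pm(n-1)$. Its eigenvalues are $n-1$ for $\kappa=+$ and $-(n+1)$ for $\kappa=-$. Substituting the latter in (\ref{key2}) gives
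\begin{equation}
B_n^-=\int_0^\infty d\eta\,b_n^-\ ,\qquad b_n^-=-\frac{g^{n-2}\big[n\,\sh\,g+(n+1)(1-g^2)\big]}{2\sh f^2}\ .
\label{Bm}
\end{equation}
The case $n=2$ is treated in section \ref{formula}.

Equation (\ref{key2}) also tests the supersymmetry we have invoked. Its sum over both signs reproduces (\ref{A}). For $\kappa=+$ it gives the integrand $b_n^+-\frac12\partial_\eta(g^{n-1}/f^2)$, whose integral for $n\ge3$ is (\ref{Bp}). Thus $\Psi$ and $\Phi$ receive the same shift.

\subsection{Mixing of the two orientations}

Suppose that in case C the insertion on the D8 end acts first. The intermediate state is then a 4-4 string, as in case B. In a channel with fixed quantum numbers, the correlator of case B is a sum over 4-4 levels,
\begin{equation}
\vev{W^\dagger W}=\sum_N d_N\,e^{-2\eta(N-n/2)}\ .
\label{spec}
\end{equation}
Moving the later insertion to the opposite end amounts to acting with $\Omega$ on the intermediate and final states.

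On Dirichlet oscillators, $\Omega$ acts as $\alpha_r\to-e^{i\pi r}\alpha_r$ and $\psi_r\to-e^{i\pi r}\psi_r$. This is $e^{-i\pi L_0}$ times the element $-1$ of $SO(4)$, and the latter is constant in the channel. Hence $d_N$ is multiplied by $(-1)^N$, up to a common phase that can be absorbed in the 4-8 state. We choose the factor to be $(-1)^{N-n}$. This is the same as shifting $\eta\to\eta+i\pi/2$ and multiplying by $i^n$.

Operators on opposite ends never collide, so the correlator is analytic in their time separation. The same expression therefore covers the other time ordering. The total derivatives in (\ref{key}) and (\ref{key2}) drop out as before, and
\begin{equation}
C_n^\kappa=i^n\int_{\mathcal C}d\eta\,b_n^\kappa\ .
\label{C}
\end{equation}
The contour $\mathcal C$ rises from $-\eta_0-i\infty$ to the line $\Im\eta=\pi/2$ and follows this line to $\Re\eta=+\infty$. The integrand is continued from the right end. The vertical part is the Feynman prescription for the 8-8 channel.

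\subsection{Normalization}
\label{norm}

For $n=0$, the state $\Psi$ with $I=+$ is the $K_L=1$ fluctuation of $w$ itself. Only the total derivative remains in (\ref{key}). Since $T_0\to1$ in the 4-4 channel and $T_0\to0$ in the 8-8 channel,
\begin{equation}
A_0=0\ ,\qquad B_0^+=C_0^+=1\ .
\end{equation}
The matrix (\ref{matrix}) has eigenvalues $0$ and $2\ep$. The massless triplet consists of the orientation moduli of the instanton, which must indeed remain flat. The other triplet is $\beta_a$. Setting $2\ep$ equal to (\ref{beta}) gives (\ref{eps}). An independent check is given in section \ref{regge}.

\subsection{Mass formula}
\label{formula}

Collecting the results, the baryons on the leading trajectory have the complex masses
\begin{equation}
\boxed{\;M-\frac i2\Gamma=M_0'+\frac1{\sqrt{\alpha'}}\Big[\,\frac n2+\ep\,\big(A_n+B_n^\kappa+\sigma\,C_n^\kappa\big)+\cdots\Big]^{1/2}\;}
\label{main}
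\end{equation}
with coefficients (\ref{A}), (\ref{Bp}), (\ref{Bm}) and (\ref{C}). The dots denote terms of fourth order in the condensate. The formula holds for $\kappa=+$, $n\ge1$ and for $\kappa=-$, $n\ge3$, with either sign of $\sigma$.

The case $n=2$, $\kappa=-$ is special, because $b_2^-\to-2$ at large $\eta$. By (\ref{spec}), this means that $d_1=1$: the state couples to a degenerate 4-4 string of level one. For $\sigma=+$ this coupling cancels between the two orientations, and so do the boundary terms. Then (\ref{main}) holds, with a common upper cutoff in $B_2^-$ and $C_2^-$ that is sent to infinity in the sum. For $\sigma=-$ the squared matrix element is $2\ep$, and degenerate perturbation theory gives
\begin{equation}
\alpha'm^2=1\pm\sqrt{2\ep}+\cO(\ep)\ .
\end{equation}

In all cases the eigenstates contain both orientations with equal weight. States of definite orientation, such as those assigned to the trajectory in \cite{HOSS}, are superpositions of them.

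\section{Widths and the Regge trajectory}

\subsection{Decay widths}

The imaginary parts of $A_n$ and $C_n^\kappa$ describe a process in which the excited string leaves the baryon vertex and escapes as a meson. The amplitude is of order $N_c^{-1/2}$, enhanced by $N_c^{1/2}$ from the condensate. The width is thus finite at large $N_c$.

To evaluate it, let $\theta_2,\theta_3,\theta_4$ be the theta constants of nome $p=e^{-L}$, and define
\begin{equation}
R(p)=8\sum_{k\ge1}\frac{kp^k}{1-p^{2k}}\ ,\qquad U_\pm=\frac2L+R(\pm p)\ .
\end{equation}
In case A we set $e^{-\eta}=\theta_2^2/\theta_3^2$. The standard theta expressions for $\mathbf K$ and $\mathbf E$, together with Legendre's relation, give
\begin{equation}
f=\frac L\pi\,\theta_2\theta_3\ ,\qquad g=\frac{U_+}{\theta_2^2\theta_3^2}\ ,\qquad d\eta=\frac12\theta_4^4\,dL\ .
\label{theta}
\end{equation}
In case C we set $ie^{-\eta}=\theta_4^2/\theta_2^2$. Then $ig=U_-/(\theta_2\theta_4)^2$ and $d\eta/(\sh f^2)=-\pi^2dL/(2L^2)$. Therefore
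\begin{align}
A_n&=-\frac{\pi^2n}2\int\frac{dL}{L^2}\,\frac{\theta_4^4\,U_+^{n-1}}{(\theta_2\theta_3)^{2n}}\ ,\qquad
C_n^+=\frac{\pi^2n}2\int\frac{dL}{L^2}\,\frac{U_-^{n-1}(\theta_4^4-U_-)}{(\theta_2\theta_4)^{2n}}\ ,\nonumber\\
C_n^-&=\frac{\pi^2}4\int\frac{dL}{L^2}\,\frac{U_-^{n-2}\big[n\theta_3^4U_-+(n+1)(U_-^2+\theta_2^4\theta_4^4)\big]}{(\theta_2\theta_4)^{2n}}\ .
\label{mod}
\end{align}
Each integral runs along the real axis from $0$ to some $L_0$, and then to $L_0+i\infty$.

The integrands are sums of terms $L^{-k}p^{N-n/2}$ with rational coefficients and $k\ge2$. Here $N=0,1,\dots$ is the level of the emitted meson. Only the vertical part of the contour contributes to the imaginary part. Joining it to its mirror image gives an inverse Laplace transform,
\begin{equation}
\Im\int_{L_0}^{L_0+i\infty}dL\,\frac{e^{\nu L}}{L^k}=
\begin{cases}\pi\,\nu^{k-1}/(k-1)!&\nu>0\ ,\\ 0&\nu\le0\ .\end{cases}
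\label{lap}
\end{equation}
Thus only the open channels $N<n/2$ contribute, and all the imaginary parts are rational multiples of $\pi^3$. In particular,
\begin{equation}
a_n\equiv-\Im A_n=\frac{\pi^3n}4\sum_{0\le N<n/2}\ \sum_{j=0}^{n-1}\binom{n-1}j\frac{(n-2N)^{j+1}}{(j+1)!}
\left[\frac{\theta_4^4\,R^{\,n-1-j}}{(\theta_2\theta_3)^{2n}}\right]_{p^{N-n/2}},
\end{equation}
where the subscript selects the coefficient of that power. For example, $a_3=\frac{3\pi^3}{256}\big(\frac92+\frac{14}3\big)$.

Writing $\Im C_n^\kappa=r_n^\kappa a_n$, the widths at first order in $\ep$ are
\begin{equation}
\Gamma=\Gamma_\infty\,\frac{a_n}{\sqrt{\pi n}}\,\big(1-\sigma r_n^\kappa\big)\ ,\qquad
\Gamma_\infty=\ep\sqrt{\frac{2\pi}{\alpha'}}=\frac{\rho^2}{(2\pi\alpha')^{3/2}}\ .
\label{width}
\end{equation}
Table \ref{tab} lists the coefficients for the five excited levels considered in \cite{HOSS}. They follow from (\ref{mod}) and (\ref{lap}) with the expansions
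\[
\theta_2^2\theta_{3,4}^2=4p^{1/2}(1\pm4p+6p^2+\cdots)\ ,\quad
\theta_{3,4}^4=1\pm8p+24p^2+\cdots\ ,\quad R=8p+16p^2+\cdots\ .
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c||c|c|c|c}
$n$&$J^P$&$a_n/\pi^3$&$a_n/\sqrt{\pi n}$&$r_n^+$&$r_n^-$\\ \hline
1&$3/2^-$&$1/16$&1.09&$1/2$&--\\
2&$5/2^+$&$1/16$&0.77&$1/3$&$1$\\
3&$7/2^-$&$55/512$&1.08&$-13/44$&$31/55$\\
4&$9/2^+$&$5/48$&0.91&$-7/25$&$1/5$\\
5&$11/2^-$&$13195/98304$&1.05&$241/2262$&$-201/2639$
\end{tabular}
\caption{Coefficients in (\ref{width}). The entry $r_2^-$ applies to $\sigma=+$, whose width vanishes at this order.}
\label{tab}
\end{table}

The massless channel $N=0$ gives two checks on the relative size of $A_n$ and $C_n^\kappa$. In this channel $\psi^i\Phi$ decays to $\psi^ie^{ik\cdot X}$ in the partial wave $(n/2,n/2)$. The isoscalar and isovector mesons have opposite $\Omega$, so they are emitted by opposite values of $\sigma$.
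\begin{itemize}
\item For $n=1$, $\Phi$ has $s_L=0$ and the two flavor indices of the meson are uncorrelated. The widths must be in the ratio $1:3$, in agreement with $r_1^+=1/2$.
\item For $\kappa=-$, conservation of $K_L$ forbids the isoscalar channel. Indeed, the $N=0$ terms of $\Im A_n$ and $\Im C_n^-$ are $\mp\pi^3n^{n+1}/(4^{n+1}n!)$ and cancel for $\sigma=+$, for every $n$.
\end{itemize}

The real parts are convergent integrals. They can be summed as theta series after splitting the range at $L=\pi$ and applying a modular transformation to the lower part. For the lowest level, the first few terms give
\begin{equation}
A_1\simeq0.21-1.94\,i\ ,\qquad B_1^+\simeq0.78\ ,\qquad C_1^+\simeq-0.23+0.97\,i\ .
\label{num}
\end{equation}

\subsection{Regge trajectory}
\label{regge}

Appendix A shows that, as $n\to\infty$,
\begin{equation}
\Im A_n=-\sqrt{\pi n}\,\Big(1+\frac1{32n}+\cO(n^{-2})\Big)\ ,\qquad
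B_n^\pm=\pm\frac{\pi^2}{4(n\pm1)}+\cO(n^{-\infty})\ ,
\label{asym}
\end{equation}
while $\Re A_n$ and $C_n^\pm$ are exponentially small. Inserting this in (\ref{main}) gives, at first order in $\ep$ and for $\kappa=\pm$,
\begin{equation}
M\simeq M_0'+\sqrt{\frac n{2\alpha'}}\pm\frac n{n\pm1}\,\frac{\rho^2}{(8\alpha'n)^{3/2}}\ ,\qquad
\Gamma\simeq\Gamma_\infty\Big(1+\frac1{32n}\Big)\ .
\label{traj}
\end{equation}
Symmetry would have allowed the condensate to add a real constant to $M$, or a term of order $n^{-1/2}$ that changes the intercept. Neither occurs. The constant is purely imaginary: the end of a long string leaves the vertex at a rate that does not depend on the length.

The $n^{-3/2}$ term can be checked classically. A rotating string of energy $m=\sqrt{n/2\alpha'}$, with one end fixed, has length $\ell=4\alpha'm=\sqrt{8\alpha'n}$. Its free end moves at the speed of light through the tail of the instanton,
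\[
A_M=\rho^2\,\bar\eta^a_{MN}\,\frac{x^N}{|x|^4}\,\tau^a\ .
\]
The component along the orbit has eigenvalues $\pm\rho^2/\ell^3$. These are the energy shifts, and they agree with (\ref{traj}) at large $n$. This confirms the normalization (\ref{eps}) without using (\ref{beta}).

\subsection{Comparison with experiments}

Equation (\ref{traj}) lends support to the use of (\ref{old}) for the masses at high spin, since the leading correction dies out there. At low spin the correction is large. By (\ref{num}), $\ep|A_1+B_1^+\pm C_1^+|$ is comparable to or larger than the unperturbed value $1/2$.

The widths do not agree with the data. With $\alpha'\simeq0.6\ {\rm GeV}^{-2}$, as fitted in \cite{HOSS}, and $\ep=0.35$--$0.39$, we get $\Gamma_\infty\simeq1.1$--$1.3$ GeV. The observed widths rise from about $0.1$ GeV for N(1520) to about $0.65$ GeV for N(2600) \cite{pdg}.

Two approximations limit this comparison, in addition to large $N_c$. The first is the truncation in $\ep$. The second is the flat limit, which treats the Kaluza--Klein mesons as a continuum starting at zero mass. For the physical parameters their mass scale, $M_{\rm KK}\simeq0.95$ GeV, is comparable to the energy released. Our results should therefore be read as exact coefficients in an expansion of the model, not as predictions for $N_c=3$.

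\section{Conclusions}

We have computed the leading interaction between an excited string on the baryon vertex and the condensate of unexcited strings, for the entire nucleon Regge trajectory. It splits each level into multiplets labeled by $\kappa$ and $\sigma$, mixes the two string orientations maximally, and generates the widths (\ref{width}). At large spin the trajectory (\ref{old}) is recovered, with a constant width and a spin-orbit splitting that falls as $J^{-3/2}$.

The main remaining problem is to go beyond first order in $\ep$, which requires correlators of six or more twist fields. It would be interesting to know whether the large-spin shift stays purely imaginary at higher orders. Daughter trajectories can be treated by expanding (\ref{green}) to higher oscillators. Curvature corrections, of order $\lambda^0$, are needed before the widths can be tested seriously against experiment.

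\appendix
\section{Large $n$ estimates}

\paragraph{A bound on $g$.}
For real $k$ let $f_k=P_{-1/2}+\frac{2ik}\pi Q_{-1/2}$, and define $g_k$ by the first equation in (\ref{ode}). By (\ref{theta}), $f_k=(L+2\pi ik)\theta_2\theta_3/\pi$. This has no zeros in $\Re\eta>0$. The shift $\eta\to\eta+i\pi$ sends $L\to L+2\pi i$, so that $f_k\to-if_{k+1}$ and $g_k\to-g_{k+1}$.

On $\eta=i\phi$ with $0<\phi<\pi$, the connection formulas for Legendre functions give
\begin{equation}
f_k=(k+1)u_++ik\,u_-\ ,\qquad f_kg_k=(k+1)u_+v_+-ik\,u_-v_-\ ,
\end{equation}
where $u_\pm=P_{-1/2}(\pm\cos\phi)\ge1$ and $v_\pm=P_{1/2}(\pm\cos\phi)/u_\pm$. Each $v_\pm$ has the form $2\mathbf E/\mathbf K-1$ and lies in $(-1,1)$. Now $|g_k|^2$ is a weighted mean of $v_+^2$ and $v_-^2$. Hence $|g_k|$ is bounded away from $1$ on compact subintervals, uniformly in $k$. Also $|f_k|\ge|k|$.

Near $\eta=0$, for $|k|\ge1/2$,
\begin{equation}
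g_k=1-\frac2{\ln(8/\eta)-i\pi/2k}+\cO(\eta^2)\ .
\end{equation}
So $|g_k|$ is also uniformly less than $1$ on a small semicircle of fixed radius, and $|f_k|$ grows there like $|k|$.

\paragraph{The coefficient $A_n$.}
Move the contour in (\ref{A}) onto the imaginary axis, with such semicircles around $\eta=i\pi k$, $k\ge1$. Beyond any fixed point $i\phi_0$ we have $|g|\le c<1$, and $\int|d\eta|\,|f|^{-2}$ converges like $\sum k^{-2}$. Therefore
\begin{equation}
A_n=-in\int_0^{\phi_0}d\phi\,\frac{v_+^{n-1}}{u_+^2}+\cO(nc^n)\ .
\end{equation}
The first term is purely imaginary. From (\ref{ode}),
\[
u_+=1+\frac{\phi^2}{16}+\cdots\ ,\qquad \ln v_+=-\frac{\phi^2}4-\frac{7\phi^4}{384}+\cdots\ .
\]
Laplace's method gives $-i\sqrt{\pi n}\,\big(1+\frac1{4n}-\frac7{32n}+\cO(n^{-2})\big)$, as stated in (\ref{asym}).

\paragraph{The coefficients $C_n^\pm$.}
The function $g=Q_{1/2}/Q_{-1/2}$ is the limit of $g_k$ as $k\to\infty$. It is holomorphic in $e^{-\eta}$ on the unit disk, vanishes at the origin, and has modulus at most $1$ on the boundary. By the Schwarz lemma, $|g|\le|e^{-\eta}|$. Since also $|g(i\pi/2)|<1$, the part of $\mathcal C$ with $\Re\eta\ge0$ contributes an exponentially small amount.

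On the remaining part, put $\eta'=-\eta$. The continuation of $Q_{-1/2}/\pi$ through $\eta=i\pi/2$ is $-if_{1/2}(\eta')$, and the contour runs from $\eta'=-i\pi/2$ to $\eta_0+i\infty$. Move it onto the imaginary axis, with semicircles at all the points $i\pi k$, $k\ge0$. Only half-integer indices of $f_k$ occur, so the bounds above hold along the whole path. Thus $C_n^\pm=\cO(nc^n)$ for some $c<1$.

\paragraph{The coefficients $B_n^\pm$.}
On the real axis $0<g\le e^{-\eta}$, so only small $\eta$ matters. There $g=1-2/\ln(8/\eta)+\cO(\eta^2)$, and $\eta$ vanishes faster than any power of $1-g$. Up to corrections of this size, (\ref{ode}) gives $d\eta/(\sh f^2)=-\frac{\pi^2}4\,dg$. Hence, up to $\cO(n^{-\infty})$,
\begin{align}
B_n^+&=\frac{\pi^2}4\int_0^1dg\;n\,g^{n-1}(1-g)=\frac{\pi^2}{4(n+1)}\ ,\\
B_n^-&=-\frac{\pi^2}8\int_0^1dg\;(n+1)\,g^{n-2}(1-g^2)=-\frac{\pi^2}{4(n-1)}\ .
\end{align}

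\end{document}
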